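\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,booktabs}
\usepackage[hidelinks]{hyperref}

\declaretheorem[numberwithin=section]{theorem}
\declaretheorem[sibling=theorem]{lemma}
\declaretheorem[sibling=theorem,style=definition]{remark}
\declaretheorem[sibling=theorem,style=definition]{question}

\newcommand{\ES}{\#\textsc{EdgeSub}(\Phi)}
\newcommand{\es}[1]{\#\mathsf{EdgeSub}(\Phi,k\to #1)}
\newcommand{\homs}[2]{\#\mathsf{Hom}(#1\to #2)}
\newcommand{\cphoms}[2]{\#\mathsf{cp}\text{-}\mathsf{Hom}(#1\to #2)}
\newcommand{\W}{\#\mathsf{W[1]}}
\newcommand{\fr}{\mathbin{\sharp}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}

\title{Counting Subgraphs with Minor-Closed Properties\\ without Expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The problem $\ES$ asks for the number of $k$-edge subgraphs of a given graph that have the property $\Phi$. Its complexity for minor-closed $\Phi$ was classified by Peyerimhoff, Roth, Schmitt, Stix and Vdovina (MFCS 21), completing work of Roth, Schmitt and Wellnitz (ICALP 21). Their proof distinguishes several types of properties and uses two families of Cayley graph expanders, one of which rests on deep number theory.

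We give a short and elementary proof of the whole classification, including the fine-grained lower bound, in which all hard properties are treated at once. For a cubic bipartite graph $H$ whose edges are permuted regularly by a $3$-group preserving the two sides, the coefficient that governs hardness is congruent modulo $3$ to the sum of the values of $\Phi$ on $H$, on a union of claws, and on a matching. Logarithmic diameter takes the place of expansion, and suitable graphs arise from $K_{3,3}$ by iterating a covering construction.
\end{abstract}

\section{Introduction}

This paper is about counting small subgraphs of a prescribed kind in a large graph. For a fixed graph property $\Phi$, an instance of $\ES$ consists of a graph $G$ and a positive integer $k$, the parameter. The output is the number of sets of $k$ edges of $G$ that form a graph satisfying $\Phi$. Counting $k$-matchings, $k$-forests and planar subgraphs with $k$ edges are special cases.

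We say that $\Phi$ has \emph{bounded matching number} if the graphs satisfying it do not contain arbitrarily large matchings. For minor-closed properties, this is the only non-trivial reason for tractability. Roth, Schmitt and Wellnitz~\cite{RSW} established the dichotomy between fixed-parameter tractability and $\W$-hardness. They also obtained an almost tight lower bound under the Exponential Time Hypothesis (ETH), provided that no forbidden minor has maximum degree at most $2$. Peyerimhoff, Roth, Schmitt, Stix and Vdovina~\cite{PRSSV} removed this restriction; see also the joint journal version~\cite{journal}. The result is as follows.

\begin{restatable}[\cite{PRSSV,RSW}]{theorem}{mainthm}\label{thm:main}
For every minor-closed graph property $\Phi$, the following holds.
\begin{enumerate}
\item If $\Phi$ holds for all graphs or has bounded matching number, then $\ES$ is fixed-parameter tractable.
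\item In every other case $\ES$ is $\W$-hard, and under ETH there is no function $f$ for which it has an algorithm with running time $f(k)\cdot|G|^{o(k/\log k)}$.
\end{enumerate}
\end{restatable}

The proof of the second part in~\cite{PRSSV} splits into cases. Properties without a forbidden minor of degree at most $2$ are handled by the $2$-group Cayley graph expanders used in~\cite{RSW}. The others are reduced, by two padding arguments, either to counting colourful matchings or to a case that calls for $3$-group Cayley graph expanders. These come from quaternionic lattices, and their expansion depends on Drinfeld's work on $\mathrm{GL}_2$. Known lower bounds for patterns of large treewidth~\cite{Marx} then finish the argument.

We prove Theorem~\ref{thm:main} without any of these ingredients. One family of graphs serves for all properties. Call a connected cubic bipartite graph $H$ \emph{admissible} if its number of edges is a power of $3$ and it comes with a group $\Gamma$ of automorphisms that preserves each of the two sides and acts simply transitively on the edges. An example is $K_{3,3}$ with $\Gamma=(\Z/3\Z)^2$.

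\begin{restatable}{theorem}{graphsthm}\label{thm:graphs}
There is a computable sequence $H_1,H_2,\dots$ of admissible graphs, with $k_1<k_2<\dots$ edges, such that $H_i$ has a $K_i$-minor and diameter $O(\log k_i)$.
\end{restatable}

Let $M_k$ be the matching with $k$ edges, and let $S_k$ be the disjoint union of $k/3$ claws $K_{1,3}$. Our hardness criterion does not require $\Phi$ to be minor-closed.

\begin{restatable}{theorem}{critthm}\label{thm:criterion}
Let $\Phi$ be a computable graph property such that, for infinitely many $i$, the values $\Phi(H_i)$, $\Phi(S_{k_i})$ and $\Phi(M_{k_i})$ are not all equal. Then $\ES$ is $\W$-hard. Moreover, if it can be solved in time $f(k)\cdot|G|^{o(k/\log k)}$ for some function $f$, then $3$-colourability of $N$-vertex graphs of maximum degree at most $4$ can be decided in time $2^{o(N)}$, and ETH fails.
\end{restatable}

A property as in the second part of Theorem~\ref{thm:main} is true on all matchings and false on all graphs with a sufficiently large clique minor. Hence the criterion applies to it.

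\paragraph*{The Status of ETH.}
Recent manuscripts by OpenAI and Anthropic report that ETH is false; see~\cite{SH,AfterETH} for accounts. We make no use of these reports. The last assertion of Theorem~\ref{thm:criterion} is proved by an explicit reduction, which is valid whether or not ETH holds (see also Remark~\ref{rem:targets}). The proof of $\W$-hardness is shorter still, as it needs neither the diameter bound nor Section~\ref{sec:routing}.

\subsection*{Technical Overview}

We keep the starting point of~\cite{RSW}, which builds on the Complexity Monotonicity principle of Curticapean, Dell and Marx~\cite{CDM}. A \emph{fracture} of a graph $H$ prescribes how to split each of its vertices, and the \emph{indicator} $a(\Phi,H)$ is a signed count of the fractures that produce a graph satisfying $\Phi$. If $a(\Phi,H)\neq0$, then an oracle for $\ES$ allows us to count colour-prescribed copies of $H$. For cubic $H$ we prove this by a single explicit identity (Lemma~\ref{lem:extract}).

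\paragraph*{Analysis of the Indicators.}
If a $p$-group acts on $H$, only the invariant fractures contribute to $a(\Phi,H)$ modulo $p$. This observation is also from~\cite{RSW}. For the $4$-regular Cayley graphs used there and in~\cite{PRSSV}, it leaves fifteen fractures. Many of them produce cycles, on which minor-closed properties behave in different ways, and this is what causes the case distinction.

Our main point is to make the group transitive on the \emph{edges}. The stabiliser of a vertex then rotates its three edges, so an invariant fracture either keeps the vertex whole or splits it completely. Four fractures remain, and they yield
\[
a(\Phi,H)\equiv\Phi(H)+\Phi(S_k)+\Phi(M_k)\pmod 3 .
\]
When $\Phi(H)=0$ and $\Phi(M_k)=1$, this is non-zero whatever the value of $\Phi(S_k)$. Edge-transitive $p$-groups were used earlier by D\"orfler, Roth, Schmitt and Wellnitz~\cite{DRSW} to control a different coefficient, which arises in counting vertex-induced subgraphs.

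\paragraph*{Construction of the Graphs.}
The graph $H_{i+1}$ is the mod-$3$ homology cover of $H_i$. Such covers are classical, and their iterates have been studied in coarse geometry~\cite{AGS,Khukhro}. The cover of a $k$-edge graph has size exponential in $k$, while an Euler tour shows that its diameter is linear in $k$.

Symmetry and logarithmic diameter together let us embed any large graph of bounded degree with small congestion. Deriving lower bounds from such embeddings is due to Marx~\cite{Marx}. That expanders are not needed for this was shown by Curticapean, D\"oring, Neuen and Wang~\cite{CDNW}, using Bene\v{s} networks. Our embedding spreads paths over intermediate destinations, as in the routing scheme of Valiant and Brebner~\cite{VB}.

\subsection*{Conclusion and Open Questions}

Beyond textbook facts, the proof quotes two results, both stated in Section~\ref{sec:complexity}: minor-closed properties are computable, and ETH implies a lower bound for $3$-colouring. We do not revisit the other results of~\cite{PRSSV}, on expanders, modular counting and bipartite subgraphs. Indeed, Theorem~\ref{thm:criterion} says nothing about bipartiteness, because all three of its test graphs are bipartite.

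\begin{question}
Is there an equally short criterion that also covers the property of being bipartite?
\end{question}

\section{Preliminaries}

\subsection{Graphs and Homomorphisms}

Graphs are finite and simple, and $|G|=|V(G)|+|E(G)|$. We write $E_G(v)$ for the set of edges at a vertex $v$. For $A\subseteq E(G)$, the graph $G[A]$ consists of the edges in $A$ and their endpoints. A graph property $\Phi$ is an isomorphism-invariant function from graphs to $\{0,1\}$, and $\es{G}$ is the number of $k$-element sets $A\subseteq E(G)$ with $\Phi(G[A])=1$. The number of homomorphisms from $F$ to $T$ is $\homs{F}{T}$.

A graph $G$ is \emph{$H$-coloured} if it is given with a homomorphism to $H$. The image of a vertex or an edge of $G$ is its \emph{colour}. A homomorphism from $H$ to $G$ is \emph{colour-prescribed} if it maps each vertex $v$ to a vertex of colour $v$, and $\cphoms{H}{G}$ is the number of such homomorphisms.

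A \emph{model} of $F$ in $H$ is a family $(X_u)_{u\in V(F)}$ of non-empty connected vertex sets of $H$ such that, for each $uv\in E(F)$, some edge of $H$ joins a vertex of $X_u$ to a vertex of $X_v$. The sets may overlap, and the \emph{congestion} is the largest number of them that share a vertex. Thus $F$ is a minor of $H$ exactly if it has a model of congestion $1$. The following lemma is standard; compare~\cite{CDNW,Marx}.

\begin{lemma}\label{lem:model}
Given a model of $F$ in $H$ of congestion $c$ and a graph $T$ with $n\geq1$ vertices, one can construct an $H$-coloured graph $G$ with at most $|V(H)|\cdot n^c$ vertices such that
\[
\cphoms{H}{G}=\homs{F}{T}.
\]
The construction takes time polynomial in $|F|+|H|+|T|+n^c$.
\end{lemma}

\begin{proof}
Put $U_w=\{u: w\in X_u\}$ for $w\in V(H)$. The vertices of colour $w$ are the pairs $(w,\alpha)$ with $\alpha\colon U_w\to V(T)$. For $ww'\in E(H)$, join $(w,\alpha)$ and $(w',\alpha')$ if $\alpha$ and $\alpha'$ are restrictions of one homomorphism to $T$ from the subgraph of $F$ induced by $U_w\cup U_{w'}$.

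A colour-prescribed homomorphism selects one map $\alpha_w$ for each $w$. Since $X_u$ is connected, all $\alpha_w$ with $w\in X_u$ agree at $u$. The maps therefore combine to a map $V(F)\to V(T)$. It is a homomorphism, because each edge of $F$ lies within $U_w\cup U_{w'}$ for some $ww'\in E(H)$. Restricting a homomorphism to the sets $U_w$ is the inverse operation.
\end{proof}

\subsection{Parameterized and Fine-grained Complexity Theory}\label{sec:complexity}

Our terminology is that of~\cite{FG}. Fixed-parameter tractability means solvability in time $f(k)\cdot|G|^{O(1)}$ with $f$ computable. A problem is $\W$-hard if counting $t$-cliques, with parameter $t$, reduces to it by a parameterized Turing reduction. ETH is the statement that $3$-SAT on $n$ variables has no algorithm with running time $2^{o(n)}$. We use two known facts.
\begin{itemize}
\item[(F1)] Every minor-closed property is described by finitely many forbidden minors~\cite{RS}. In particular, it is computable.
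\item[(F2)] If $3$-colourability of $N$-vertex graphs of maximum degree at most $4$ can be decided in time $2^{o(N)}$, then ETH fails. This follows from the Sparsification Lemma~\cite{IPZ} and the reductions in~\cite{GJS}; see also~\cite{CDNW}.
\end{itemize}

\subsection{Fractured Graphs}

The following notions are from~\cite{RSW}; we need them only for cubic $H$. A \emph{fracture} $\rho$ of $H$ consists of a partition $\rho_v$ of $E_H(v)$ for each vertex $v$. There are five choices for $\rho_v$. We give $\rho_v$ the weight $1$, $-1$ or $2$ according to whether it has one, two or three blocks, and we let $\mu(\rho)$ be the product of these weights over all $v$. We write $\tau\wedge\rho$ for the coarsest common refinement of two fractures, taken at each vertex.

For an $H$-coloured graph $G$, the \emph{fractured graph} $G\fr\rho$ is obtained as follows. Each vertex of colour $v$ is replaced by one copy for each block of $\rho_v$, and an incident edge of colour $e$ is attached to the copy whose block contains $e$. We identify the edges of $G\fr\rho$ with those of $G$, keeping their colours. Colouring $H$ by the identity defines $H\fr\rho$, and the \emph{indicator} is
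\[
a(\Phi,H)=\sum_{\rho}\mu(\rho)\,\Phi(H\fr\rho).
\]
The next lemma is an explicit form, for cubic graphs, of the reduction in~\cite{RSW}. Here $G-J$ denotes $G$ without the edges whose colour lies in $J$.

\begin{lemma}\label{lem:extract}
Let $H$ be a cubic graph with $k$ edges. Every $H$-coloured graph $G$ satisfies
\begin{equation}\label{eq:extract}
a(\Phi,H)\cdot\cphoms{H}{G}=\sum_{\rho}\sum_{J\subseteq E(H)}(-1)^{|J|}\mu(\rho)\cdot\es{(G\fr\rho)-J}.
\end{equation}
In particular, if $\Phi$ is computable and $a(\Phi,H)\neq0$, then $\cphoms{H}{G}$ can be computed from $2^{O(k)}$ instances of $\ES$, each with parameter $k$ and size at most $3|G|$.
\end{lemma}

\begin{proof}
Call $A\subseteq E(G)$ \emph{colourful} if it has exactly one edge of each colour. By inclusion and exclusion over $J$, the right-hand side of~\eqref{eq:extract} is the sum of $\mu(\rho)\,\Phi((G\fr\rho)[A])$ over all fractures $\rho$ and all colourful sets $A$.

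A colourful set $A$ defines a fracture $\tau$: two edges $e,e'\in E_H(v)$ lie in the same block of $\tau_v$ if the edges of $A$ with colours $e$ and $e'$ have the same endpoint of colour $v$. Then $(G\fr\rho)[A]\cong H\fr(\tau\wedge\rho)$, so the contribution of $A$ is
\begin{equation}\label{eq:contribution}
\sum_\rho\mu(\rho)\,\Phi\bigl(H\fr(\tau\wedge\rho)\bigr).
\end{equation}
The sets $A$ for which every $\tau_v$ has a single block correspond bijectively to the colour-prescribed homomorphisms from $H$ to $G$. Each of them contributes $a(\Phi,H)$.

Now suppose that some $\tau_v$ has more than one block. Fix $\rho$ at all other vertices, and group the five choices of $\rho_v$ by the value of $\tau_v\wedge\rho_v$. If $\tau_v$ has three blocks, there is one group, of total weight $1-1-1-1+2=0$. If $\tau_v$ has two blocks, then $\tau_v$ and the one-block partition form a group of weight $-1+1=0$, and the other three partitions form a group of weight $-1-1+2=0$. Hence~\eqref{eq:contribution} vanishes.
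\end{proof}

\section{Edge-Transitive Cubic Graphs}

Throughout this section, $H$ is an admissible graph with $k$ edges, group $\Gamma$, and sides $L$ and $R$. Note that $|\Gamma|=k\geq9$ and $|L|=|R|=k/3$, and that $\Gamma$ is transitive on each side.

\subsection{Homology Covers}

\begin{lemma}\label{lem:cover}
From $H$ one can compute an admissible graph $H'$ that has at least $3^{k/3+1}$ edges, a $K_{k/3+1}$-minor, and diameter at most $5k$.
\end{lemma}

\begin{proof}
Write $E=E(H)$, and let $\mathbf{1}_e$ be the unit vector at $e$. Define a cubic bipartite graph $\widehat H$ on $V(H)\times\F_3^E$ as follows. For each $x\in\F_3^E$ and each $e=uv\in E$ with $u\in L$ and $v\in R$, it has an edge $(e,x)$ joining $(u,x)$ to $(v,x+\mathbf{1}_e)$. Fix $r\in V(H)$, and let $H'$ be the connected component of $(r,0)$.

For a walk $W$ in $H$, let $z(W)\in\Z^E$ count the traversals of each edge from $L$ to $R$ minus those from $R$ to $L$. If $W$ leads from $u$ to $v$, then it has a unique lift to $\widehat H$ starting at a given vertex $(u,x)$, and this lift ends at $(v,x+z(W))$. Every walk in $\widehat H$ is such a lift.

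\medskip\noindent\emph{Symmetry.}
The group $\Gamma$ acts on $\F_3^E$ by permuting coordinates. The maps
\[
(v,x)\mapsto(\gamma v,\gamma x+y),\qquad \gamma\in\Gamma,\ y\in\F_3^E,
\]
form a group of $3^kk$ automorphisms of $\widehat H$ that preserve the sides. They send the edge $(e,x)$ to $(\gamma e,\gamma x+y)$, so the action on edges is simply transitive. An automorphism that sends one edge of $H'$ to another maps the component $H'$ to itself. The stabiliser of $H'$ is therefore a $3$-group acting simply transitively on $E(H')$, and $H'$ is admissible.

\medskip\noindent\emph{Size and clique minor.}
Choose a spanning tree $B$ of $H$. The edges outside $B$ are $e_1,\dots,e_\beta$, where $\beta=k-(2k/3-1)=k/3+1$. Let $W_j$ be a closed walk at $r$ that crosses $e_j$ once, from $L$ to $R$, and otherwise stays in $B$. For $s\in\F_3^\beta$ put $x_s=\sum_js_jz(W_j)\in\F_3^E$. Lifting the walks $W_j$ shows that $(r,x_s)$ lies in $H'$.

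Let $B_s$ be the connected set of vertices reached from $(r,x_s)$ by lifting walks in $B$. Every $(v,x)\in B_s$ satisfies $x_{e_j}=s_j$ for all $j$. Hence the $3^\beta$ sets $B_s$ are disjoint, which gives the bound on the size. Moreover, the lift of $W_j$ from $(r,x_s)$ passes along an edge from $B_s$ to $B_{s+\mathbf{1}_j}$. Consequently, the sets
\[
B_{\mathbf{1}_i}\cup\bigcup_{j>i}B_{\mathbf{1}_i+\mathbf{1}_j}\qquad(1\leq i\leq\beta)
\]
are connected, disjoint and pairwise adjacent. They form a $K_\beta$-minor.

\medskip\noindent\emph{Diameter.}
By lifting a path of $H$, we can go from any vertex of $H'$ to a vertex over any given $v\in V(H)$ in fewer than $k$ steps. It remains to connect two vertices $(v,x)$ and $(v,y)$ of $H'$ in at most $4k$ steps. As $H'$ is connected, some closed walk $W$ at $v$ satisfies $z(W)\equiv y-x\pmod3$. The vector $z=z(W)$ is a \emph{circulation}, meaning that its three entries at each vertex sum to zero.

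We first make the entries small, as in Tutte's passage from modular to integer flows~\cite{Tutte}. Start from the real circulation $z/3$. No vertex meets exactly one edge with a non-integral entry. So, as long as such edges exist, they contain a cycle, necessarily of even length. Add $+\delta$ and $-\delta$ alternately along this cycle, where $\delta>0$ is the least value that makes one of its entries integral. Repeating this step, we reach an integer circulation $q$ with $|q_e-z_e/3|<1$ for all $e$. Then $z'=z-3q$ is an integer circulation with $z'\equiv z\pmod 3$ and $|z'_e|\leq2$.

Replace each edge $e$ of $H$ by two opposite arcs and $|z'_e|$ further arcs, the latter directed from $L$ to $R$ if $z'_e>0$ and from $R$ to $L$ otherwise. This digraph is connected and has at most $4k$ arcs, and each in-degree equals the corresponding out-degree. An Euler tour from $v$ is thus a closed walk $W'$ of length at most $4k$ with $z(W')=z'$. Its lift leads from $(v,x)$ to $(v,y)$.
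\end{proof}

\graphsthm*

\begin{proof}
Start with $H_0=K_{3,3}$ and put $H_{i+1}=H_i'$. We have $k_{i+1}\geq3^{k_i/3+1}>k_i$. Since the $k_i$ are increasing powers of $3$, we get $k_i/3+1\geq i+1$, so $H_{i+1}$ has a $K_{i+1}$-minor. Its diameter is at most $5k_i\leq15\log_3k_{i+1}$.
\end{proof}

\subsection{Models of Small Congestion}\label{sec:routing}

\begin{lemma}\label{lem:routing}
Let $D$ be the diameter of $H$. Let $F$ be an $N$-vertex graph of maximum degree at most $4$ without isolated vertices. Then a model of $F$ in $H$ of congestion at most
\[
3(D+3)\left(\frac{8N}{k}+3k^2\right)
\]
can be computed in time polynomial in $N+k$.
\end{lemma}

\begin{proof}
Fix $e_0\in E(H)$. For each $e'\in E(H)$, choose a connected set $P(e_0,e')$ of at most $D+3$ vertices that contains the endpoints of $e_0$ and $e'$. By simple transitivity, the rule $P(\gamma e_0,\gamma e')=\gamma P(e_0,e')$ extends this choice to all $k^2$ ordered pairs of edges. The resulting family is $\Gamma$-invariant, so all $k/3$ vertices of one side lie in $P(e,e')$ for equally many pairs $(e,e')$. Each vertex therefore does so for at most
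\begin{equation}\label{eq:pairs}
\frac{k^2(D+3)}{k/3}=3k(D+3)
\end{equation}
pairs.

Choose $\varphi\colon V(F)\to E(H)$ with fibres of size at most $\lceil N/k\rceil$. The \emph{type} of an edge $uv$ of $F$ is the set $\{\varphi(u),\varphi(v)\}$. Choose $\psi\colon E(F)\to E(H)$ so that the edges of each type are distributed as evenly as possible over the $k$ values. Put
\[
X_u=\bigcup_{v:\,uv\in E(F)}P\bigl(\varphi(u),\psi(uv)\bigr).
\]
Each $X_u$ is connected, as all its parts contain the endpoints of $\varphi(u)$. For $uv\in E(F)$, both $X_u$ and $X_v$ contain the endpoints of $\psi(uv)$. So these sets form a model.

Fix a pair $(e,e')$. At most $4\lceil N/k\rceil$ edges of $F$ have a type containing $e$, and there are at most $k$ such types. Hence $\psi$ maps at most $4\lceil N/k\rceil/k+k$ of these edges to $e'$. Each of them has two endpoints, so the pair $(e,e')$ occurs in the definition of at most
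\[
2\left(\frac{4\lceil N/k\rceil}{k}+k\right)\leq\frac{8N}{k^2}+3k
\]
sets $X_u$. Multiplying by~\eqref{eq:pairs} bounds the congestion.
\end{proof}

\section{Lower Bounds for Subgraph Counting}

\subsection{The Indicator of an Admissible Graph}

\begin{lemma}\label{lem:indicator}
For every graph property $\Phi$ and every admissible graph $H$ with $k$ edges,
\[
a(\Phi,H)\equiv\Phi(H)+\Phi(S_k)+\Phi(M_k)\pmod3 .
\]
In particular, $a(\Phi,H)\neq0$ unless the three values are equal.
\end{lemma}

\begin{proof}
The group $\Gamma$ permutes the fractures of $H$, preserving $\mu(\rho)$ and the isomorphism type of $H\fr\rho$. Since $\Gamma$ is a $3$-group, every orbit with more than one element has size divisible by $3$. Modulo $3$, we may thus restrict the sum defining $a(\Phi,H)$ to the invariant fractures.

Let $\rho$ be invariant and let $e,e'\in E_H(v)$. The element of $\Gamma$ that maps $e$ to $e'$ preserves the sides, so it fixes $v$ and preserves $\rho_v$. Therefore $e$ and $e'$ lie in blocks of equal size, and $\rho_v$ has either one block or three. By transitivity, the number of blocks is constant on each side. This leaves the four fractures below, all of which are invariant.
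\begin{center}
\begin{tabular}{cccc}
\toprule
Blocks at vertices of $L$ & Blocks at vertices of $R$ & $H\fr\rho$ & $\mu(\rho)$\\
\midrule
$1$ & $1$ & $H$ & $1$\\
$1$ & $3$ & $S_k$ & $2^{k/3}$\\
$3$ & $1$ & $S_k$ & $2^{k/3}$\\
$3$ & $3$ & $M_k$ & $4^{k/3}$\\
\bottomrule
\end{tabular}
\end{center}
As $k/3$ is odd, both $2\cdot2^{k/3}$ and $4^{k/3}$ are congruent to $1$ modulo $3$.
\end{proof}

We can now prove the criterion, which we repeat here.

\critthm*

\begin{proof}
Let $I$ be the infinite, decidable set of indices $i$ for which the three values are not all equal. By Lemma~\ref{lem:indicator}, we have $a(\Phi,H_i)\neq0$ for all $i\in I$.

\medskip\noindent\emph{$\W$-hardness.}
Suppose that we are to count the $t$-cliques of a graph $T$. By exhaustive search, find $i\in I$ with $i\geq t$ and a model of $K_t$ in $H_i$ of congestion $1$. The time for this step, and the number $k_i$, depend computably on $t$ alone. Lemma~\ref{lem:model} gives an $H_i$-coloured graph $G$ on at most $|V(H_i)|\cdot|V(T)|$ vertices with $\cphoms{H_i}{G}=\homs{K_t}{T}$. By Lemma~\ref{lem:extract}, we obtain this number from oracle calls with parameter $k_i$. Dividing it by $t!$ gives the number of $t$-cliques.

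\medskip\noindent\emph{The fine-grained bound.}
Suppose that $\ES$ can be solved in time $f(k)\cdot|G|^{g(k)}$ with $g(k)=o(k/\log k)$. We may assume that $g(k)\geq1$. Let $F$ be an $N$-vertex graph of maximum degree at most $4$, without loss of generality with no isolated vertices.

For $i\in I$, the following algorithm $\mathbb{A}_i$ counts the $3$-colourings of $F$. It constructs $H_i$ and computes, by Lemma~\ref{lem:routing}, a model of $F$ in $H_i$ of congestion
\[
c=O\!\left(\frac{N\log k_i}{k_i}\right)+O_i(1).
\]
Here the constants in $O_i(\cdot)$ may depend on $i$, while those in $O(\cdot)$ do not. It then applies Lemma~\ref{lem:model} with $T=K_3$, which gives a graph $G$ with $O_i(3^c)$ vertices. Finally, it evaluates $\cphoms{H_i}{G}=\homs{F}{K_3}$ by Lemma~\ref{lem:extract} and the assumed algorithm. The total running time is
\[
O_i(1)\cdot N^{O(1)}\cdot2^{O(\varepsilon_iN)},\qquad\text{where }\ \varepsilon_i=\frac{g(k_i)\log k_i}{k_i}\longrightarrow0 .
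\]
To obtain a single algorithm, dovetail the $\mathbb{A}_i$ for $i\in I$ and stop when the first one halts. This is possible because $\mathbb{A}_i$ is computable from $i$. The simulation has polynomial overhead, so the displayed bound holds for the combined algorithm for every $i\in I$. Its running time is therefore $2^{o(N)}$, and ETH fails by~(F2).
\end{proof}

\begin{remark}\label{rem:targets}
The algorithms $\mathbb{A}_i$ work for any target $T$ in place of $K_3$. If $T$ has $n\geq2$ vertices, then $\mathbb{A}_i$ computes $\homs{F}{T}$ in time $N^{O(1)}\cdot n^{O(\varepsilon_iN)+O_i(1)}$. So the reduction speeds up the counting of homomorphisms from graphs of maximum degree $4$ to arbitrary graphs, and not just $3$-colouring.
\end{remark}

\subsection{The Full Classification}

It remains to deduce the classification. The algorithm in its first part is the known one for patterns with a small vertex cover~\cite{CM,RSW}, and we include it to keep the proof complete.

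\mainthm*

\begin{proof}
By~(F1), the property $\Phi$ is computable.

We begin with the second part. Since the matching number is unbounded and $\Phi$ is minor-closed, $\Phi(M_k)=1$ for all $k$. Since $\Phi$ fails on some graph, say with $t$ vertices, it fails on every graph with a $K_t$-minor. Thus $\Phi(H_i)=0$ and $\Phi(M_{k_i})=1$ for all $i\geq t$, and Theorem~\ref{thm:criterion} applies.

We turn to the first part. If $\Phi$ always holds, the answer is $\binom{|E(G)|}{k}$. Otherwise, let $\nu$ bound the size of matchings in graphs satisfying $\Phi$. List, up to isomorphism, the $k$-edge graphs $F$ without isolated vertices that satisfy $\Phi$. The answer is the sum over these $F$ of the number of injective homomorphisms from $F$ to $G$, divided by the number of automorphisms of $F$.

The endpoints of a maximal matching of $F$ form a vertex cover $C$ with $|C|\leq2\nu$. Go through the at most $|V(G)|^{2\nu}$ injective homomorphisms $\alpha$ to $G$ from the subgraph induced by $C$. For $Z\subseteq C$, let $n_Z$ count the vertices outside $\alpha(C)$ whose set of neighbours in $\alpha(C)$ is exactly $\alpha(Z)$. An extension of $\alpha$ sends each $u\in V(F)\setminus C$ to such a vertex, for some set $Z_u$ that contains all neighbours of $u$. There are at most $2^{4\nu k}$ choices of the sets $Z_u$. Each choice accounts for
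\[
\prod_{Z\subseteq C}n_Z(n_Z-1)\cdots(n_Z-m_Z+1)
\]
injective extensions, where $m_Z$ is the number of $u$ with $Z_u=Z$. Summing these products takes time $f(k)\cdot|G|^{2\nu+O(1)}$ in total, for a computable function $f$.
\end{proof}

\end{document}
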